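\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\ovl}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\begin{center}
{\bf Closed pseudo-orbits and postcritical sets\\
for Axiom A polynomial skew products on $\CC^2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize
We give a short proof of Nakane's criterion for the equality of the pointwise
and component-wise accumulation sets of the critical set of an Axiom A
polynomial skew product. One pseudo-orbit with two jumps replaces the invariant
manifolds and the no-cycle theorem. The criteria for the other two equalities
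between accumulation sets are recovered as well.}

\section{Introduction}

A hyperbolic polynomial of one variable has finitely many critical points, each
of which escapes or is attracted by a cycle. For an Axiom A polynomial skew
product, the critical points over the base Julia set form an infinite compact
set, and their orbits need not converge at a common rate. DeMarco \& Hruska
\cite{dh1} introduced three accumulation sets which detect this, and Nakane
\cite{n} determined when any two of them agree. The purpose of this note is to
prove the main theorem of \cite{n} by a shorter and more elementary argument.

Let $f(z,w)=(p(z),q_z(w))$ be a polynomial skew product of degree $d\geq2$, and
write $f^n(z,w)=(p^n(z),Q_z^n(w))$. We always assume that $f$ is
{\it regular}, so it extends holomorphically to $\mathbb{P}^2$, and
{\it Axiom A}, so its non-wandering set $\Omega\subset\CC^2$ is compact,
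hyperbolic, and the closure of the periodic points. Let $K$ denote the set of
points whose orbits are bounded. With $J_p$ the Julia set of $p$, put
$$
X=J_p\times\CC,\qquad C_{J_p}=\{(z,w)\in X;\ q_z'(w)=0\}.
$$
The {\it accumulation set} of $S\subset\CC^2$ is
$A(S)=\bigcap_{N\geq0}\ovl{\bigcup_{n\geq N}f^n(S)}$. If $\mathcal C(C_{J_p})$
is the family of connected components of $C_{J_p}$, the three sets in question
are $A(C_{J_p})$,
$$
A_{pt}(C_{J_p})=\ovl{\bigcup_{x\in C_{J_p}}A(x)}
\quad\mbox{and}\quad
A_{cc}(C_{J_p})=\ovl{\bigcup_{C\in\mathcal C(C_{J_p})}A(C)}.
$$
Clearly $A_{pt}(C_{J_p})\subset A_{cc}(C_{J_p})\subset A(C_{J_p})$.

The saddle periodic points in $X$ have as closure a set $\Lambda$, which splits
into {\it saddle basic sets} $\Lambda_1,\dots,\Lambda_m$. For a compact
invariant set $S$, we write $W^s(S)$ for the set of points whose orbit tends to
$S$, and $W^u(S)$ for the set of points with a backward orbit tending to $S$.
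The two outer accumulation sets were identified in \cite{dh1}; see also
\cite{dh2}.

\begin{THM}[\cite{dh1}, Theorem 1.1]\label{ThmDH}
$A_{pt}(C_{J_p})=\Lambda$ and $A(C_{J_p})=W^u(\Lambda)\cap X$.
\end{THM}

Following \cite{n}, set $\Lambda_0=\emptyset$ and sort the critical points by
their fate:
$$
C_0=C_{J_p}\setminus K,\qquad C_i=C_{J_p}\cap W^s(\Lambda_i)\quad(1\leq i\leq m).
$$
The main theorem is the following.

\begin{thm}[\cite{n}, Theorem 1.1]\label{ThmMain}
The equality $A_{cc}(C_{J_p})=A_{pt}(C_{J_p})$ holds if and only if every
connected component of $C_{J_p}$ is contained in one of $C_0,C_1,\dots,C_m$.
\end{thm}

The proof in \cite{n} uses local stable and unstable manifolds on the natural
extension, the identity $W^u(\Lambda_i)\cap W^s(\Lambda_i)=\Lambda_i$,
Jonsson's no-cycle theorem \cite{j}, and several results of \cite{dh1,dh2}. It
builds a chain of basic sets by induction and derives a contradiction from a
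cycle. We know of no other proof.

None of these tools is needed. Suppose $C\subset C_i$ is compact, $i\geq1$ and
$y\in A(C)$. An orbit from $C$ which comes near $y$ at a late time has already
been near $\Lambda_i$, by compactness. It comes near $\Lambda_i$ again, because
$C\subset C_i$. Joining these two visits by an orbit in $\Lambda_i$ gives a
closed pseudo-orbit passing near $y$. Since $f$ is triangular, two one-line
recursions correct it to a true orbit. Hence $y$ is non-wandering, and so
$y\in\Lambda$.

The complete proof of Theorem \ref{ThmMain} consists of Sections 2 and 3.1.
Apart from the decomposition into basic sets and classical facts in one
variable, it quotes only Jonsson's postcritical condition for Axiom A maps
(Theorem \ref{ThmJ}). The remaining subsections show that the same tools give
the other characterizations stated in the introduction of \cite{n}.

\begin{thm}[\cite{n}, Theorem 1.2]\label{ThmClosed}
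For $0\leq i\leq m$, we have $A(C_i)=\Lambda_i$ if and only if $C_i$ is closed.
Moreover, $A(C_{J_p})=A_{pt}(C_{J_p})$ if and only if all the $C_i$ are closed.
\end{thm}

Write $S_z=\{w;\ (z,w)\in S\}$. Continuity of $z\mapsto S_z$ refers to the
Hausdorff topology, in which the empty set is isolated. The two chains of
equivalences in \cite[Theorem 1.3]{n} are the cases $I=\{j\}$ and
$I=\{1,\dots,m\}$ of the next statement.

\begin{thm}\label{ThmOpen}
Let $I\subset\{1,\dots,m\}$ and $S=\bigcup_{j\in I}\Lambda_j$. The following
are equivalent.\\
$(a)$ $C_j$ is open in $C_{J_p}$ for every $j\in I$.\\
$(b)$ $W^u(S)\cap X=S$.\\
$(c)$ $z\mapsto S_z$ is continuous on $J_p$.
\end{thm}

\begin{thm}[\cite{n}, Theorem 1.5]\label{ThmDisc}
If $J_p$ is disconnected, then $A_{cc}(C_{J_p})=A(C_{J_p})$ if and only if all
three accumulation sets coincide.
\end{thm}

The stability theorem and the example of degree four in \cite{n} are not
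treated here.

Several ingredients have precedents. Lemma \ref{LemBasic}$(c)$ is the argument
of \cite[Lemma 3.7]{dh1}. The fiber contraction in Lemma \ref{LemContract} is
obtained in \cite[Lemma 3.1]{dh1} from a theorem of Comerford \cite{c}. We
derive it instead from Birkhoff's observation \cite{bi} that orbits spend a
bounded time away from the non-wandering set. Lemma \ref{LemLoop} is a special
case of Jonsson's theorem that $\Omega$ is the chain recurrent set
\cite[Theorem 8.2]{j}. We prove it directly, by a triangular form of the
shadowing argument of Anosov and Bowen \cite{bo}. Our contribution is the
reduction of Theorem \ref{ThmMain} to this elementary lemma.

\section{Preliminaries}

We use the maximum norm on $\CC^2$. Regularity makes the leading coefficient of
$q_z$ a nonzero constant. Thus $C_{J_p}$ is compact, and there is $R>0$ with
$|q_z(w)|\geq2|w|$ for $z\in J_p$, $|w|\geq R$. The set
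$U_0=J_p\times\{|w|>R\}$ is forward invariant and escapes uniformly, and
$K\cap X=X\setminus\bigcup_nf^{-n}(U_0)$ is compact.

By the definition of basic sets, the $\Lambda_i$ $(i\geq1)$ are disjoint compact
sets with $f(\Lambda_i)=\Lambda_i$ on which $f$ is transitive: if $V,V'$ are
nonempty open subsets of $\Lambda_i$, then $f^t(V)$ meets $V'$ for some
$t\geq1$. Put
$$
D=\ovl{\bigcup_{n\geq1}f^n(C_{J_p})},\qquad
J_2=\ovl{\bigcup_{z\in J_p}\{z\}\times\partial K_z}.
$$

\begin{thm}[\cite{j}, Corollary 8.3]\label{ThmJ}
If $f$ is Axiom A, then $p$ is hyperbolic and $D\cap J_2=\emptyset$.
\end{thm}

The following standard consequences are proved for completeness. They include
the only part of Theorem \ref{ThmDH} that we need.

\begin{lem}\label{LemBasic}
$(a)$ $\Omega\cap D\subset\Lambda$. In particular, $A(x)\subset\Lambda$ for
$x\in C_{J_p}$.\\
$(b)$ There is $L\geq1$ such that $|(Q_z^L)'(w)|<1/2$ on $\Lambda$.\\
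$(c)$ If $(z,w)\in\Lambda$ is periodic, some $c\in C_{J_p}$ lies over the cycle
of $z$ and is attracted by the cycle of $(z,w)$. Consequently
$A_{pt}(C_{J_p})=\Lambda\subset D$.
\end{lem}

\begin{proof}
$(a)$ A point of $\Omega\cap D$ is a limit of periodic points outside $J_2$.
These eventually lie over $J_p$, since $p$ has only finitely many other periodic
points. They are then repelling in the base and, being outside $J_2$, not
repelling in the fiber. By hyperbolicity they are saddles. For the second
assertion, note that $A(x)\subset\Omega\cap D$.

$(b)$ At a saddle periodic point in $X$ the stable direction is vertical.
Hyperbolicity gives a uniform exponential bound for $|(Q_z^n)'(w)|$ at these
points, and the bound passes to their closure.

$(c)$ If $n$ is the period, $w$ is an attracting fixed point of $Q_z^n$. By
Fatou's theorem it attracts a critical point $w_*$ of $Q_z^n$. By the chain
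rule, the orbit of $(z,w_*)$ contains a point $c\in C_{J_p}$. The last assertion
follows from $(a)$ and the density of periodic points in $\Lambda$.
\end{proof}

\section{Proofs of Theorems}

\subsection{Proof of Theorem \ref{ThmMain}}

Set $E=D\cap K$. This is a compact subset of $X$ with $f(E)\subset E$ and
$\Omega\cap E=\Lambda$.

\begin{lem}\label{LemContract}
Some iterate $g=f^N=(P,Q)$ satisfies $|P'|>2$ on $J_p$ and
$|\partial Q/\partial w|<1/2$ on $E$.
\end{lem}

\begin{proof}
The points of $E$ where $|(Q_z^L)'(w)|\geq1/2$ form a compact set disjoint from
$\Omega$. Cover it by finitely many, say $s$, wandering open sets. An orbit
enters each of them at most once. If $B\geq1$ bounds $|(Q_z^L)'(w)|$ on $E$, the
chain rule gives $|(Q_z^{nL})'(w)|\leq(2B)^s2^{-n}$ on $E$. As $p$ is
hyperbolic, $N=nL$ works for large $n$.
\end{proof}

By compactness and the inverse function theorem, there are $r>0$ and $M\geq1$
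with the following two properties. If $z,\zeta\in J_p$ and
$|\zeta-P(z)|\leq r$, then there is $z'\in J_p$ with
\begin{equation}\label{base}
P(z')=\zeta,\qquad |z'-z|\leq\tfrac12|\zeta-P(z)|.
\end{equation}
If $(z,w)\in E$ and $\|(z',w')-(z,w)\|\leq r$, then
\begin{equation}\label{fiber}
|Q(z',w')-Q(z,w)|\leq M|z'-z|+\tfrac12|w'-w|.
\end{equation}

An {\it $\eps$-loop} for $f$ is a sequence $x_0,\dots,x_n=x_0$ in $E$, with
$n\geq1$, such that $\|f(x_k)-x_{k+1}\|<\eps$ for $0\leq k<n$.

\begin{lem}\label{LemLoop}
If for every $\eps>0$ some $\eps$-loop for $f$ passes within $\eps$ of $y$, then
$y\in\Lambda$.
\end{lem}

\begin{proof}
Run through such a loop $N$ times, starting near $y$, and keep every $N$-th
point. By uniform continuity of $f$ on $E$, the hypothesis then holds for $g$
too. So let $(z_k,w_k)$, $0\leq k\leq n$, be an $\eps$-loop for $g$ starting
within $\eps$ of $y$, where $4M\eps\leq r$.

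Put $z_n'=z_n$. Going backward, (\ref{base}) gives $z_k'\in J_p$ with
$P(z_k')=z_{k+1}'$ and
$$
|z_k'-z_k|\leq\tfrac12\left(|z_{k+1}'-z_{k+1}|+\eps\right)\leq\eps.
$$
Put $w_0'=w_0$ and $w_{k+1}'=Q(z_k',w_k')$. Going forward, (\ref{fiber}) gives
$$
|w_{k+1}'-w_{k+1}|\leq M\eps+\tfrac12|w_k'-w_k|+\eps\leq4M\eps.
$$
Thus $(z_k',w_k')$ is a true orbit of $g$ which starts and ends within $5M\eps$
of $y$. Since $\eps$ is arbitrary and $E$ is closed,
$y\in\Omega\cap E=\Lambda$.
\end{proof}

\begin{prop}\label{PropKey}
Let $C$ be a closed subset of $C_{J_p}$.\\
$(a)$ If $C\subset C_i$ for some $i\geq0$, then $A(C)\subset\Lambda$.\\
$(b)$ If $A(C)\subset\Lambda$, then the sets $C\cap C_i$ $(0\leq i\leq m)$
partition $C$, are open and closed in $C$, and satisfy
$A(C\cap C_i)\subset\Lambda_i$.
\end{prop}

\begin{proof}
$(a)$ If $i=0$, compactness gives $f^n(C)\subset U_0$ for some $n$, so
$A(C)=\emptyset$. Let $i\geq1$ and $y\in A(C)$. Write $y=\lim f^{n_k}(x_k)$ with
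$n_k\to\infty$, $x_k\in C$ and $x_k\to x\in C$.

Given $\eps>0$, choose $\ell\geq1$ with $\dist(f^\ell(x),\Lambda_i)<\eps$. Then
fix $k$ so large that
$$
n_k>\ell,\qquad \dist(f^\ell(x_k),\Lambda_i)<\eps,\qquad
\|f^{n_k}(x_k)-y\|<\eps.
$$
Since $x_k\in C_i$, there is $\ell'>n_k$ with
$\dist(f^{\ell'}(x_k),\Lambda_i)<\eps$. By transitivity, there are
$u\in\Lambda_i$ and $t\geq1$ such that $u$ is within $\eps$ of $f^{\ell'}(x_k)$
and $f^t(u)$ is within $\eps$ of $f^\ell(x_k)$. Then
$$
f^\ell(x_k),\dots,f^{\ell'-1}(x_k),\ u,\dots,f^{t-1}(u),\ f^\ell(x_k)
$$
is an $\eps$-loop through $f^{n_k}(x_k)$. Lemma \ref{LemLoop} gives
$y\in\Lambda$.

$(b)$ For $i\geq1$, take bounded open neighborhoods $U_i$ of $\Lambda_i$ in $X$,
so small that $U_i$ and $f(U_i)$ miss $U_j$ whenever $0\leq i,j\leq m$ and
$i\neq j$. The compact set $X\setminus\bigcup_{i\geq0}U_i$ misses $A(C)$, hence
misses $f^n(C)$ for all $n$ from some $n_0$ on. From time $n_0$ on, each orbit
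from $C$ therefore stays in a single $U_i$.

So the relatively open sets $V_i=C\cap f^{-n_0}(U_i)$ partition $C$. The set
$V_0$ escapes uniformly. For $i\geq1$, the orbits from $V_i$ are bounded and
$A(V_i)\subset\Lambda\cap\ovl{U_i}=\Lambda_i$. Hence $V_i\subset C_i$ for all
$i$. As the $C_i$ are disjoint, $V_i=C\cap C_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Lemma \ref{LemBasic}$(c)$, the equality $A_{cc}(C_{J_p})=A_{pt}(C_{J_p})$
means that $A(C)\subset\Lambda$ for every component $C$ of $C_{J_p}$. Components
are closed. If $C$ lies in one $C_i$, then $A(C)\subset\Lambda$ by Proposition
\ref{PropKey}$(a)$. If $A(C)\subset\Lambda$, then $C$ lies in one $C_i$ by
Proposition \ref{PropKey}$(b)$ and connectedness.
\end{proof}

\subsection{Proofs of Theorems \ref{ThmClosed} and \ref{ThmOpen}}

Proposition \ref{PropKey}$(b)$, applied to single points, shows that the $C_i$
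partition $C_{J_p}$.

\begin{proof}[Proof of Theorem \ref{ThmClosed}]
If $C_i$ is closed, the two parts of Proposition \ref{PropKey} give
$A(C_i)\subset\Lambda_i$, and Lemma \ref{LemBasic}$(c)$ gives the reverse
inclusion. If $A(C_i)=\Lambda_i$, then $A(\ovl{C_i})=A(C_i)\subset\Lambda$, so
$C_i$ is closed in $\ovl{C_i}$ by Proposition \ref{PropKey}$(b)$.

If all the $C_i$ are closed, then $A(C_{J_p})=\bigcup_iA(C_i)=\Lambda$. The
converse is Proposition \ref{PropKey}$(b)$ with $C=C_{J_p}$.
\end{proof}

From now on, let $r$ also be smaller than the distance between any two of
$\Lambda_1,\dots,\Lambda_m$. The next lemma is the special case of the unstable
manifold theorem and the $\lambda$-lemma that we need.

\begin{lem}\label{LemSlide}
Let $x=(z,w)\in\Lambda_j$ be periodic, and let $c\in C_j$ be as in Lemma
\ref{LemBasic}$(c)$.\\
$(a)$ For each $\zeta\in J_p$ with $\delta:=|\zeta-z|<r/(2M)$, there is
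$y=y(x,\zeta)\in W^u(\Lambda_j)$ over $\zeta$ such that $\|y-x\|\leq M\delta$
and $y\in A(V)$ for every neighborhood $V$ of $c$ in $C_{J_p}$.\\
$(b)$ Let $Y$ be dense in $J_p$. If $y(x,\zeta)\in\Lambda$ for all such $x$ and
all such $\zeta\in Y$, then $z\mapsto(\Lambda_j)_z$ is continuous on $J_p$.
\end{lem}

\begin{proof}
$(a)$ Let $x_{-k}=(z_{-k},w_{-k})$ be the backward orbit of $x$ under $g$ inside
its cycle. By (\ref{base}), $\zeta$ has a backward orbit $\zeta_{-k}$ under $P$
with $|\zeta_{-k}-z_{-k}|\leq2^{-k}\delta$. Let $n$ run through the large
multiples of the period of $x$, so that $x_{-n}=x$ and $\zeta_{-n}\to z$.

Fix $s$ such that $f^s(c)$ lies over $z$ at distance less than $r/2$ from $x$.
The zeros of $q_z'$ move continuously with $z$, and $p:J_p\to J_p$ is open.
Hence there are $c_n\to c$ in $C_{J_p}$ with $f^s(c_n)$ over $\zeta_{-n}$. Write
$g^{n-k}(f^s(c_n))=(\zeta_{-k},w_{-k}+e_{n,k})$ for $0\leq k\leq n$. Then
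$|e_{n,n}|\leq r/2$, and descending induction on $k$ using (\ref{fiber}) gives
$$
|e_{n,k}|\leq2^{-k}M\delta+2^{k-n}r/2\leq r.
$$
Along a diagonal subsequence these orbits converge to a backward orbit $y_{-k}$
under $g$, with $\|y_{-k}-x_{-k}\|\leq2^{-k}M\delta$. The point
$y=y_0=\lim f^{nN+s}(c_n)$ has the required properties.

$(b)$ Since $\|y-x\|<r$, the point $y$ lies in $\Lambda_j$. Now use the density
of $Y$ and of the periodic points, and the compactness of $\Lambda_j$. For any
$z,\zeta\in J_p$ with $|z-\zeta|<r/(2M)$, each point of $(\Lambda_j)_z$ is
within $M|z-\zeta|$ of a point of $(\Lambda_j)_\zeta$. Exchanging $z$ and
$\zeta$ gives continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmOpen}]
Let $j\in I$ and let $y$ be as in Lemma \ref{LemSlide}. Under $(a)$, the point
$c$ has a closed neighborhood $V\subset C_j$, so $y\in A(V)\subset\Lambda$ by
Proposition \ref{PropKey}. Under $(b)$, we have $y\in W^u(S)\cap X\subset\Lambda$.
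In both cases Lemma \ref{LemSlide}$(b)$ gives $(c)$.

Assume $(c)$. The basic sets are at positive distance from each other, so each
$\Lambda_j$, $j\in I$, has an open neighborhood $G_j$ in $X$ in which every
point is within $r$ of a point of $\Lambda_j$ in the same fiber. By
(\ref{fiber}),
$$
\dist(g^n(x),\Lambda_j)\leq2^{-n}r\qquad(x\in G_j,\ n\geq0).
$$
Thus $C_j=C_{J_p}\cap\bigcup_nf^{-n}(G_j)$, which gives $(a)$. A point of
$W^u(S)\cap X$ lies in $g^n(\bigcup_{j\in I}G_j)$ for all large $n$, hence in
$S$. Together with $f(S)=S$, this gives $(b)$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmDisc}}

We follow the outline in \cite{n}. The theorem of Qiu \& Yin \cite{qy} on
wandering components, which is used there, is replaced by the following lemma.

\begin{lem}\label{LemZ}
If $J_p$ is disconnected, it has a closed, nowhere dense subset $Z$ with this
property: for every continuum $T\subset J_p$ other than a point,
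$p^n(T)\subset Z$ for all large $n$.
\end{lem}

\begin{proof}
Take $\rho>0$ such that $|P(z)-P(z')|\geq2|z-z'|$ for $z,z'\in J_p$ with
$|z-z'|\leq\rho$. Every continuum $T\subset J_p$ then satisfies
$\diam P(T)\geq2\min(\rho,\diam T)$. Let $Z$ be the union of the components of
$J_p$ of diameter at least $\rho$. It is closed and $P(Z)\subset Z$. Applying
the inequality repeatedly to $T,p(T),\dots,p^{N-1}(T)$ gives the stated
property.

Every nonempty open subset of $J_p$ is mapped onto $J_p$ by an iterate of $P$,
so it remains to show $Z\neq J_p$. The filled Julia set $K_p$ is disconnected,
hence has infinitely many components. As $p$ is hyperbolic, only finitely many
of them meet the closure of the critical orbits of $p$. Any other component $K'$
has a simply connected neighborhood on which all inverse branches of all $P^n$
are univalent. Their derivatives are at most $2^{-n}$ on
$\partial K'\subset J_p$. By Koebe's distortion theorem, they map $K'$ onto
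components of $K_p$ whose diameters tend to $0$. Thus $J_p$ has components of
diameter less than $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDisc}]
Assume $A_{cc}(C_{J_p})=A(C_{J_p})$; the other direction is trivial. Let $C$ be
a component of $C_{J_p}$. If it projects to a point of $J_p$, then $C$ is a
point and $A(C)\subset\Lambda$. Otherwise $A(C)\subset Z\times\CC$ by Lemma
\ref{LemZ}. Hence
$$
A(C_{J_p})=A_{cc}(C_{J_p})\subset\Lambda\cup(Z\times\CC).
$$
So Lemma \ref{LemSlide}$(b)$ applies to every $j\geq1$ with $Y=J_p\setminus Z$.
By Theorem \ref{ThmOpen}, the sets $C_1,\dots,C_m$ are open in $C_{J_p}$, and
$C_0$ is always open there. Since they partition $C_{J_p}$, all are closed.
Theorem \ref{ThmClosed} now gives $A(C_{J_p})=A_{pt}(C_{J_p})$.
\end{proof}

\end{document}
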